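\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\ve}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\title{Corona Discharge between Electrodes of Arbitrary Shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the steady drift of ions from a corona electrode to a collector
under Kaptzov's condition: the field on the emitter cannot exceed a given
threshold, and ions are emitted only where the threshold is attained. The
electrodes are smooth but otherwise arbitrary, and so is the dimension. We first
prove that at every voltage there is a solution with bounded density and
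continuous field. These solutions form a connected family, which leaves the
charge-free state at an explicit onset voltage. Secondly, we bound the current
from both sides and pass to the limit of high voltage. The limit is a
space-charge-limited flow, so that the Mott--Gurney problem is also solvable in
every smooth geometry.
\end{abstract}

\begin{description}
\item[{\it Keywords:}] corona discharge, space charge, Kaptzov condition,
hyperbolic-elliptic system, steady states, global continuation
\item[{\it 2020 Mathematics Subject Classification:}] 35M32, 35Q60, 35B45,
35R35, 78A35
\end{description}

\section{Introduction}

A wire held at a high voltage in air surrounds itself with a thin sheath of
ionized gas. Ions of one sign leave the sheath and drift to the other electrode,
and their charge weakens the field that created them. This is a corona
discharge. It causes losses on transmission lines, and it drives electrostatic
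precipitators and ionic wind devices. For the physics we refer to
\cite{Ma,CA}.

In this paper the gas fills a bounded connected open set
$\Omega\subset\mathbb R^d$, $d\ge2$, with $C^\infty$ boundary. The boundary is
the disjoint union of the anode $\cA$, which emits the ions, and the cathode
$\cC$. Each of them is a nonempty union of components of $\partial\Omega$. Let
$\rho$ be the ion density, $-\Phi$ the electrostatic potential and $\lambda$ the
voltage. When the mobility and the permittivity are normalized to one, the
steady drift is governed by
\begin{subequations}\label{model}
\begin{gather}
\Delta\Phi=\rho\ge0\quad\text{in }\Omega,\label{poisson}\\
\nabla\cdot(\rho\nabla\Phi)=0\quad\text{in }\Omega,\label{transport}\\
\Phi=0\ \text{ on }\cA,\qquad \Phi=\lambda\ \text{ on }\cC.\label{dirichlet}
\end{gather}
The sheath is represented by one more boundary condition. Let $\nu$ be the unit
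normal pointing \emph{into} $\Omega$. On $\cA$ we write $E=\partial_\nu\Phi$ for
the field and $j=\rho\,\partial_\nu\Phi$ for the emitted current density.
According to Kaptzov \cite{Ka}, the sheath supplies just enough charge to hold
the field at its onset value $E_0$. That is,
\begin{equation}\label{kaptzov}
E\le E_0,\qquad j\ge0,\qquad j\,(E_0-E)=0\qquad\text{on }\cA .
\end{equation}
\end{subequations}
Here $E_0$ is a given smooth positive function on $\cA$. It is often taken to be
constant. The part of the anode that emits is one of the unknowns.

Townsend \cite{To} solved this problem for coaxial cylinders. For other shapes,
engineers use Deutsch's approximation \cite{De}, in which the charge does not
bend the field lines, or they iterate numerically on the emitted density until
\eqref{kaptzov} holds \cite{Ma,CA}. Budd and Wheeler \cite{BW} introduced a
hodograph method for plane problems. The case $E_0=0$ describes
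space-charge-limited conduction. Mott and Gurney \cite{MG} solved it between
parallel plates and found a current proportional to $\lambda^2$.

The rigorous study of \eqref{poisson}--\eqref{dirichlet} goes back to Budd,
Friedman, McLeod and Wheeler \cite{BFMW}, with the density prescribed on the
emitter. Recently Chauvier, Nicaise, Troestler and Venel \cite{CNTV} treated the
ion flow around transmission lines by adding diffusion and prescribing boundary
values of the density. Discharge models with diffusion and given boundary
densities are analyzed in \cite{GHL,HX,He}. To our knowledge, it has remained
open whether \eqref{model} itself has a solution for general electrodes, even in
the plane. We prove that it does, at every voltage. The difficulty is that the
inflow datum of the hyperbolic equation \eqref{transport} is a Lagrange
multiplier for the constraint $E\le E_0$, and no bound for it is given.

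Our work is related to that of Strauss and Suzuki \cite{SS} on a different
problem, the Townsend discharge in an annular region. They split the potential
as $\Phi=V+\lambda H$, where $H$ is harmonic and $\nabla H\neq0$. They control
the ion transport by weighting the density with a function of $H$. In the radial
case they then continue the steady states globally, making use of the positivity
of the densities. Following them, we use $H$ and seek a global family of steady states. Their
weight is exponential; ours are high powers of $H$, which suppress the unknown
inflow. Far above onset $\Phi$ is not close to $\lambda H$. We show that
a similar splitting nevertheless holds near each point of the anode, on a scale
that is bounded below, provided $\lambda$ is replaced by a smaller
\emph{effective voltage}. There $\nabla H\ne0$ by Hopf's lemma, so no assumption
on the shape is needed. A maximum principle then bounds the density.

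The remaining tools are classical. They are the renormalization of DiPerna and
Lions \cite{DL}, Rellich's identity for the Maxwell stress, auxiliary functions
of Bernstein--Payne type \cite{Sp}, and the penalty method for obstacle
problems. Our approximate solutions come from a diffusive regularization and a
fixed point argument, as in \cite{CNTV}.

\section{Main results}

\subsection{Geometry and notation}

Let $H$ be the harmonic function in $\Omega$ with $H=0$ on $\cA$ and $H=1$ on
$\cC$. By the maximum principle and Hopf's lemma,
\begin{equation}\label{Hopf}
\partial_\nu H=|\nabla H|>0\ \text{ on }\cA,\qquad
c\dist(x,\cA)\le H(x)\le C\dist(x,\cA)\ \text{ in }\Omega .
\end{equation}
We allow $H$ to have critical points in $\Omega$.

\medskip\noindent{\bf Definition.}
A \emph{steady state} with voltage $\lambda\ge0$ is a function
$\Phi\in H^2(\Omega)$ that satisfies \eqref{poisson}--\eqref{dirichlet} with
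$\rho\in L^\infty(\Omega)$. Equation \eqref{transport} is understood in the
sense of distributions.
\medskip

A steady state belongs to $W^{2,p}(\Omega)$ for all $p<\infty$. Hence it belongs
to $C^{1,\alpha}(\overline\Omega)$ for all $\alpha<1$, and $E$ is a continuous
function. The bounded solenoidal field $\rho\nabla\Phi$ has a bounded normal
trace. This defines the \emph{emission} $j\in L^\infty(\cA)$ by
\begin{equation}\label{weak}
\int_\Omega\rho\nabla\Phi\cdot\nabla\phi\,dx+\int_\cA j\phi\,dS=0
\quad\text{for all Lipschitz $\phi$ that vanish on }\cC .
\end{equation}
A \emph{solution} of \eqref{model} is a steady state that satisfies
\eqref{kaptzov}, the conditions on $j$ holding almost everywhere. The total
\emph{current} is $I=\int_\cA j\,dS$. By \eqref{weak},
\begin{equation}\label{current}
I=\int_\Omega\rho\nabla\Phi\cdot\nabla\phi\,dx
\quad\text{for all Lipschitz $\phi$ with }\phi|_\cA=0,\ \phi|_\cC=1 .
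\end{equation}

\noindent{\bf Notation.}
We write $B_r(x)$ for an open ball and $D_r(x)=\Omega\cap B_r(x)$. The positive
constants $c$ and $C$ depend only on $\Omega$ and its electrodes. A constant
$C_\Lambda$ may also depend on $E_0$ and on an upper bound $\Lambda$ for the
voltage. Volume integrals without a domain are taken over $\Omega$.

\subsection{Onset voltage}

The \emph{onset voltage} and the \emph{excess flux} are
\[
\lambda^*=\min_\cA\frac{E_0}{|\nabla H|},\qquad
S(\lambda)=\int_\cA(\lambda|\nabla H|-E_0)_+\,dS .
\]
Thus $S(\lambda)>0$ exactly when $\lambda>\lambda^*$. Our first theorem applies
to all solutions.

\begin{thm}[Onset]\label{thm1}
If $\lambda\le\lambda^*$, the only solution of \eqref{model} is the trivial one,
$\Phi=\lambda H$. If $\lambda>\lambda^*$, every solution satisfies
\begin{equation}\label{IV}
c\,\lambda^{-1}S(\lambda)^3\le I\le C\lambda(\lambda-\lambda^*).
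\end{equation}
\end{thm}

\subsection{Stationary solutions}

The second theorem is our main result.

\begin{thm}[Global existence]\label{thm2}
The problem \eqref{model} has a solution for every $\lambda\ge0$. More
precisely, there is a connected set
$\cK\subset[0,\infty)\times C^1(\overline\Omega)$ of solutions $(\lambda,\Phi)$
whose projection on the $\lambda$-axis is $[0,\infty)$. It coincides with the
trivial branch for $\lambda\le\lambda^*$, and its current is positive for
$\lambda>\lambda^*$. For each $\Lambda>0$, the elements of $\cK$ with
$\lambda\le\Lambda$ satisfy $0\le\rho\le C_\Lambda$.
\end{thm}

We do not assert uniqueness for $\lambda>\lambda^*$, nor that $\cK$ is a curve.
Under the geometric assumption of \cite{SS}, the lower bound in \eqref{IV} can
be improved.

\begin{cor}\label{cor1}
Suppose that $\nabla H\ne0$ in $\overline\Omega$. Then
$I\ge c_0\lambda S(\lambda)$ on $\cK$, for some $c_0>0$ depending on the
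geometry and on $E_0$. In particular, if $E_0/|\nabla H|$ is constant on $\cA$,
then for $\lambda>\lambda^*$ the current on $\cK$ lies between two positive
multiples of $\lambda(\lambda-\lambda^*)$.
\end{cor}

The last statement is Townsend's current--voltage law, up to constants.

\subsection{High voltage}

\begin{thm}[Space-charge-limited flow]\label{thm3}
Let $\Phi_k$ be solutions of \eqref{model} with voltages $\lambda_k\to\infty$
and currents $I_k$. Along a subsequence, $\Phi_k/\lambda_k$ converges in
$C^1(\overline\Omega)$ to a function $U$, and $I_k/\lambda_k^2$ converges to a
number $K\in(0,\infty)$. The limit $U$ belongs to $W^{2,p}(\Omega)$ for all
$p<2$, and
\begin{gather*}
0\le\Delta U\le C/H,\qquad \nabla\cdot(\Delta U\,\nabla U)=0\quad\text{in }\Omega,\\
U=0,\ \ \nabla U=0\ \text{ on }\cA,\qquad U=1\ \text{ on }\cC,\qquad
K=\int\Delta U\,|\nabla U|^2dx .
\end{gather*}
\end{thm}

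Such sequences exist by Theorem \ref{thm2}. Therefore the Mott--Gurney problem,
in which $E=0$ on $\cA$, has the solutions $\lambda U$ with current
$K\lambda^2$. Between parallel plates $U=x^{3/2}$, which shows that one cannot
expect $p=2$.

The paper is organized as follows. Section \ref{S3} contains weighted estimates
that hold for every steady state, and the proof of Theorem \ref{thm1}. In
Section \ref{S4} we construct $\cK$, assuming a bound for the density. Section
\ref{S5} introduces the effective voltage and proves that bound. Section
\ref{S6} treats the limit of high voltage.

\section{Estimates for steady states}\label{S3}

In this section $\Phi$ is any steady state. Condition \eqref{kaptzov} is used
only in the proof of Theorem \ref{thm1}. The gradient of a Sobolev function
vanishes almost everywhere on each level set. Consequently
\begin{equation}\label{null}
\rho=0\quad\text{a.e. on }\{\nabla\Phi=0\}\text{ and a.e. on }\{\Phi=0\}.
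\end{equation}

\subsection{Weighted bounds}

\begin{lem}\label{order}
We have $0\le\Phi\le\lambda H$ in $\Omega$ and $0\le E\le\lambda|\nabla H|$ on
$\cA$.
\end{lem}

\begin{proof}
The upper bound holds because $\Phi$ is subharmonic. Testing \eqref{transport}
with $\min(\Phi,0)$ gives $\rho|\nabla\Phi|^2=0$ a.e. on the open set
$\{\Phi<0\}$. By \eqref{null}, $\Phi$ is harmonic on this set. It vanishes on
the boundary of the set, which must therefore be empty. The bounds for $E$
follow.
\end{proof}

Thus $\Phi=0$ if $\lambda=0$, and we now suppose that $\lambda>0$. The choice
$\phi=\Phi/\lambda$ in \eqref{current} gives
\begin{equation}\label{power}
\lambda I=\int\rho|\nabla\Phi|^2dx .
\end{equation}

The commutator lemma of \cite{DL} has the following consequence. If
$b\in W^{1,1}_{\rm loc}$, $\rho\in L^\infty$ and $\nabla\cdot(\rho b)=0$, then
$\nabla\cdot(F(\rho)b)=(F(\rho)-\rho F'(\rho))\nabla\cdot b$ for every
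$F\in C^1$. We take $b=\nabla\Phi$ and $F(t)=(t+\delta)^m$ for $t\ge0$, and let
$\delta\to0$. The result is
\begin{equation}\label{renorm}
\nabla\cdot(\rho^m\nabla\Phi)=(1-m)\rho^{m+1}\qquad\text{for every }m>0 .
\end{equation}
This identity may be tested with Lipschitz functions that vanish on
$\partial\Omega$. To cut off at the cathode we use
\[
\phi_\delta=\delta^{-1}(\Phi-\lambda+\delta)_+,\qquad 0<\delta<\lambda/2 .
\]
It satisfies $\nabla\Phi\cdot\nabla\phi_\delta\ge0$, and it tends to zero in
$\Omega$ as $\delta\to0$.

We also need the scaled form of the local $W^{2,p}$ estimates
\cite[Theorems 9.11 and 9.13]{GT}. If $x\in\Omega$, $r$ is smaller than a
constant depending on $\Omega$, and $v\in W^{2,p}(\Omega)$, $p>d$, vanishes on
$\partial\Omega\cap B_r(x)$, then
\begin{equation}\label{local}
|\nabla v(x)|\le C\big(r^{-1}\|v\|_{L^\infty(D_r(x))}
+r\|\Delta v\|_{L^\infty(D_r(x))}\big).
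\end{equation}

\begin{lem}\label{universal}
We have $|\nabla\Phi|+H\rho\le C\lambda$ in $\Omega$.
\end{lem}

\begin{proof}
Let $L=\|\nabla\Phi\|_{L^\infty}$ and $q>2$. We take $m=q-1$ in \eqref{renorm}
and test with $H^q(1-\phi_\delta)$. The term containing $\nabla\phi_\delta$ has
a favorable sign. Letting $\delta\to0$, we obtain
\[
(q-2)\int(H\rho)^q\,dx\le CqL\int(H\rho)^{q-1}dx .
\]
Hence $\|H\rho\|_{L^q}\le C\frac q{q-2}L|\Omega|^{1/q}$. As $q\to\infty$ this
becomes
\begin{equation}\label{Hrho}
H\rho\le CL .
\end{equation}
Next we apply \eqref{local} to $v=\lambda H-\Phi$ with $r=\vartheta H(x)$. If
$\vartheta$ is small, then $\frac12H(x)\le H\le2H(x)$ in $D_r(x)$. By Lemma
\ref{order} we have $0\le v\le\lambda H$. Together with \eqref{Hrho}, this gives
\[
L\le C\lambda+C\lambda/\vartheta+C\vartheta L .
\]
We fix $\vartheta$ so that $C\vartheta\le\frac12$. Then $L\le C\lambda$, and
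\eqref{Hrho} completes the proof.
\end{proof}

\subsection{The current}

\begin{lem}\label{Lp}
For $0<\gamma<1$ we have
$\gamma\int\rho^{2-\gamma}dx\le CI^{1-\gamma}\lambda^\gamma$.
\end{lem}

\begin{proof}
We take $m=1-\gamma$ in \eqref{renorm} and test with
$\zeta_\delta=\min(1,\Phi/\delta)-\phi_\delta$. H\"older's inequality with the
weight $\nabla\Phi\cdot\nabla\phi_\delta$ gives
\begin{align*}
\gamma\int\rho^{2-\gamma}\zeta_\delta\,dx
&\le\int\rho^{1-\gamma}\nabla\Phi\cdot\nabla\phi_\delta\,dx\\
&\le\Big(\int\rho\nabla\Phi\cdot\nabla\phi_\delta\,dx\Big)^{1-\gamma}
\Big(\int\nabla\Phi\cdot\nabla\phi_\delta\,dx\Big)^{\gamma}.
\end{align*}
The first integral on the last line equals $I$ by \eqref{current}. The second
one equals $-\int_\cC\partial_\nu\Phi\,dS-\int\rho\phi_\delta\,dx$, which is at
most $C\lambda$ by Lemma \ref{universal}. As $\delta\to0$, the function
$\zeta_\delta$ tends to $1$ where $\Phi>0$. In view of \eqref{null}, the lemma
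follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
The function $\lambda H$ satisfies \eqref{kaptzov} if and only if
$\lambda\le\lambda^*$. Now let $\Phi$ be a solution with $\rho\not\equiv0$. By
\eqref{null} and \eqref{power} we have $I>0$. So \eqref{kaptzov} provides a
point $x_0\in\cA$ with $E(x_0)=E_0(x_0)$.

The function $v=\lambda H-\Phi$ solves $-\Delta v=\rho$ and vanishes on
$\partial\Omega$. Let $d_\Omega=\dist(\cdot,\partial\Omega)$. The uniform Hopf
lemma \cite[Lemma 3.2]{BC} states that
$v\ge c\,d_\Omega\int\rho\,d_\Omega\,dx$. Therefore
\begin{equation}\label{charge}
c\int\rho\,d_\Omega\,dx\le\partial_\nu v(x_0)
=\lambda|\nabla H(x_0)|-E_0(x_0)\le(\lambda-\lambda^*)|\nabla H(x_0)| .
\end{equation}
In particular $\lambda>\lambda^*$, which proves the first assertion. In
\eqref{current} we choose a fixed smooth $\phi$ whose gradient has compact
support in $\Omega$. Lemma \ref{universal} and \eqref{charge} then give
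$I\le C\lambda(\lambda-\lambda^*)$.

For the lower bound, we note that $\partial_\nu v\ge0$ on $\partial\Omega$ and
$\partial_\nu v\ge\lambda|\nabla H|-E_0$ on $\cA$. Hence
\begin{equation}\label{Sbound}
S(\lambda)\le\int_{\partial\Omega}\partial_\nu v\,dS=\int\rho\,dx .
\end{equation}
By Lemma \ref{Lp} with $\gamma=\frac12$, the right side is at most
$C\|\rho\|_{L^{3/2}}\le C(I\lambda)^{1/3}$.
\end{proof}

\section{Global continuation}\label{S4}

We fix a smooth nondecreasing function $\beta:\mathbb R\to[0,1]$ that vanishes
on $(-\infty,1]$ and is positive on $(1,\infty)$. For $n\in\mathbb N$, we call a
steady state an \emph{$n$-state} if
\begin{equation}\label{nstate}
j=n\beta(E/E_0)\,E\ \text{ on }\cA,\qquad
\rho\le M:=\max_\cA\,n\beta(E/E_0)\ \text{ in }\Omega .
\end{equation}
Thus the entering density is a steep function of the field.

A \emph{continuum} is a compact connected set. We use two standard facts.
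\begin{enumerate}
\item[(i)] (Leray--Schauder continuation, see \cite{Br}.) Let $\cB$ be a
nonempty, closed, bounded and convex subset of a Banach space. Let
$\cT:[0,\Lambda]\times\cB\to\cB$ be continuous with relatively compact range.
Then $\{(\lambda,\sigma):\cT(\lambda,\sigma)=\sigma\}$ contains a continuum that
meets both $\lambda=0$ and $\lambda=\Lambda$.
\item[(ii)] A sequence of continua in a compact metric space has a subsequence
that converges to a continuum in the Hausdorff distance.
\end{enumerate}

\subsection{Approximate problem}

\begin{lem}\label{approx}
For all $n$ and $\Lambda>0$ there is a continuum
$\cK_{n,\Lambda}\subset[0,\Lambda]\times C^1(\overline\Omega)$ of $n$-states
that meets both $\lambda=0$ and $\lambda=\Lambda$.
\end{lem}

\begin{proof}
Let $0<\ve<1$ and $\lambda\in[0,\Lambda]$. Let
$\sigma\in C^{1/2}(\overline\Omega)$ satisfy $0\le\sigma\le n$. We solve
$\Delta\Phi=\sigma$ with \eqref{dirichlet}, so that
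$\Phi\in C^{2,1/2}(\overline\Omega)$. On $\cA$ we put
\[
E=\partial_\nu\Phi,\qquad b=n\beta(E/E_0),\qquad \mu=(E^2+\ve^2)^{1/2}.
\]
We define $\rho=\cT(\lambda,\sigma)$ by the linear problem
\begin{equation}\label{eps}
\begin{gathered}
-\ve\Delta\rho+\nabla\Phi\cdot\nabla\rho+\sigma\rho=0\quad\text{in }\Omega,\\
\ve\,\partial_\nu\rho=\mu(\rho-b)\ \text{ on }\cA,\qquad
\partial_\nu\rho=\rho\ \text{ on }\cC .
\end{gathered}
\end{equation}
By \cite[Theorem 6.31]{GT} it has a unique solution in
$C^{2,1/2}(\overline\Omega)$. A positive maximum of $\rho$ is attained on
$\partial\Omega$, at a point where $\partial_\nu\rho\le0$. This point cannot lie
on $\cC$, and on $\cA$ the boundary condition gives $\rho\le b$ there. A
negative minimum is excluded in the same way. Thus
\begin{equation}\label{maxp}
0\le\rho\le\max_\cA b\le n .
\end{equation}

The equation in \eqref{eps} can be written as
$\ve\Delta\rho=\nabla\cdot(\rho\nabla\Phi)$. Both $\rho\nabla\Phi$ and
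$\partial_\nu\rho$ are bounded in terms of $n$, $\ve$, $\Lambda$ and the
geometry. So the $W^{1,p}$ estimate for the Neumann problem gives
$\|\rho\|_{C^{1/2}}\le R$, where $R$ does not depend on $\sigma$. Let
\[
\cB=\{\sigma\in C^{1/2}(\overline\Omega):\ 0\le\sigma\le n,\
\|\sigma\|_{C^{1/2}}\le R\}.
\]
Then $\cT$ maps $[0,\Lambda]\times\cB$ into $\cB$. By the Schauder estimates and
uniqueness, it is continuous and has relatively compact range. Fact (i) gives a
continuum of fixed points.

The corresponding pairs $(\lambda,\Phi)$ form a continuum in
$[0,\Lambda]\times C^1(\overline\Omega)$. Since $0\le\Delta\Phi\le n$, these
continua lie in a compact set that does not depend on $\ve$. By (ii) they
converge, along a sequence $\ve\to0$, to a continuum $\cK_{n,\Lambda}$. It meets
both $\lambda=0$ and $\lambda=\Lambda$.

Let $(\lambda,\Phi)\in\cK_{n,\Lambda}$. It is a limit of pairs
$(\lambda_\ve,\Phi_\ve)$ that come from fixed points, and
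$\rho_\ve=\Delta\Phi_\ve$ converges weakly-star to $\rho=\Delta\Phi$. For smooth
$\phi$ that vanish near $\cC$, \eqref{eps} gives
\begin{equation}\label{weakeps}
\int\rho_\ve\nabla\Phi_\ve\cdot\nabla\phi\,dx
+\int_\cA\big\{\mu_\ve b_\ve+\rho_\ve(E_\ve-\mu_\ve)\big\}\phi\,dS
=\ve\int\nabla\rho_\ve\cdot\nabla\phi\,dx .
\end{equation}
One more integration by parts and \eqref{maxp} show that the right side tends to
zero. Taking $\phi$ with compact support, we find that $\Phi$ is a steady state.
Hence $E\ge0$ by Lemma \ref{order}, so $\mu_\ve\to E$ uniformly on $\cA$. Now
the limits of \eqref{weakeps} and \eqref{maxp} are the two statements in
\eqref{nstate}.
\end{proof}

\subsection{Proof of global existence}

The essential point is that the density is bounded independently of the penalty.

\begin{lem}\label{apriori}
Every $n$-state with $\lambda\le\Lambda$ satisfies $M\le C_\Lambda$, where
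$C_\Lambda$ does not depend on $n$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm2}, assuming Lemma \ref{apriori}]
Fix $\Lambda\in\mathbb N$. By Lemma \ref{apriori}, the continua
$\cK_{n,\Lambda}$ lie in a compact subset of
$[0,\Lambda]\times C^1(\overline\Omega)$ that does not depend on $n$. By (ii), a
subsequence converges to a continuum $\cK_\Lambda$ that meets both $\lambda=0$
and $\lambda=\Lambda$.

Let $(\lambda,\Phi)\in\cK_\Lambda$ be the limit of $n$-states
$(\lambda_n,\Phi_n)$. The densities $\rho_n$ and the emissions $j_n\ge0$ are
uniformly bounded. Along a subsequence they converge weakly-star, and we may
pass to the limit in \eqref{weak}. So $\Phi$ is a steady state, and its emission
$j\ge0$ is the limit of the $j_n$. Moreover, $E_n\to E$ uniformly and
$\beta(E_n/E_0)\le C_\Lambda/n$. It follows that $\beta(E/E_0)=0$, that is,
$E\le E_0$. On each compact subset of $\{E<E_0\}$ we have $j_n=0$ for large $n$,
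and hence $j=0$. Thus \eqref{kaptzov} holds.

Every $\cK_\Lambda$ contains $(0,0)$, so the union
$\cK=\bigcup_\Lambda\cK_\Lambda$ is connected. Its projection is $[0,\infty)$.
An element of $\cK$ with voltage at most $\Lambda'$ is a limit of $n$-states
with voltage at most $\Lambda'+1$. Hence its density is at most
$C_{\Lambda'+1}$. The other assertions follow from Theorem \ref{thm1}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
As $\lambda\searrow\lambda^*$ on $\cK$, the density stays bounded and satisfies
\eqref{charge}. So it tends to zero in every $L^p$, $p<\infty$, and
$\Phi-\lambda H$ tends to zero in $C^1(\overline\Omega)$. Hence there is
$\delta>0$ such that $\nabla\Phi\cdot\nabla H\ge c\lambda$ for
$\lambda^*<\lambda\le\lambda^*+\delta$. Taking $\phi=H$ in \eqref{current} and
using \eqref{Sbound}, we get $I\ge c\lambda S(\lambda)$ in this range. For
$\lambda\ge\lambda^*+\delta$ the ratio $S(\lambda)/\lambda$ is bounded below, so
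the claim follows from \eqref{IV}. Finally, if $E_0/|\nabla H|$ is constant,
then $S(\lambda)$ is a positive multiple of $(\lambda-\lambda^*)_+$.
\end{proof}

\section{Bound for the density}\label{S5}

This section proves Lemma \ref{apriori}. All balls centered on $\cA$ will be so
small that they do not meet $\cC$.

\subsection{Effective voltage}

We begin with a lemma on superharmonic functions.

\begin{lem}\label{flat}
Given $L,\tau>0$, there exist $\eta,s_1>0$ with the following property. Let
$x_0\in\cA$ and $0<s\le s_1$. Suppose that $w\ge0$ is superharmonic in
$D_s(x_0)$, vanishes on $\cA\cap B_s(x_0)$, and satisfies
\[
|\nabla w|\le L\ \text{ in }D_s(x_0),\qquad
\inf_{D_{s/4}(x_0)}\frac wH\le\eta .
\]
Then $w\le\tau s$ in $D_s(x_0)$.
\end{lem}

\begin{proof}
Otherwise there are counterexamples $w_k$ at points $x_k$, with $\eta_k\to0$ and
$s_k\to0$. We extend $w_k$ by zero to $B_{s_k}(x_k)$ and set
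$\tilde w_k(y)=s_k^{-1}w_k(x_k+s_kO_ky)$. Here $O_k$ is a rotation that takes
the last coordinate vector to $\nu(x_k)$. In the unit ball, the rescaled
boundaries $\partial\Omega_k$ converge in $C^2$ to the plane $\{y_d=0\}$.

The functions $\tilde w_k$ are $L$-Lipschitz and vanish at $0$, so a subsequence
converges uniformly. The limit is nonnegative, vanishes for $y_d\le0$, is
superharmonic in the open upper half ball, and has supremum at least $\tau$.
Therefore it is positive in that half ball. So there is $c_1>0$ such that, for
large $k$,
\[
\tilde w_k\ge c_1\quad\text{on }Q=\{|y|\le\tfrac34,\ y_d\ge\tfrac1{32}\}.
\]

Let $y\in\Omega_k$ with $|y|<\frac14$, and let $t=\dist(y,\partial\Omega_k)$. If
$t\ge\frac1{16}$, then $y\in Q$ for large $k$. If $t<\frac1{16}$, we take the
ball of radius $\frac18$ in $\Omega_k$ that is tangent to $\partial\Omega_k$ at
the point nearest to $y$. For large $k$, the concentric ball of radius
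$\frac1{16}$ lies in $Q$. We compare $\tilde w_k$ with a radial harmonic
function in the shell between the two spheres. In both cases we obtain
$\tilde w_k(y)\ge c_2t$, where $c_2>0$ is independent of $k$ and $y$. By
\eqref{Hopf}, this contradicts $\eta_k\to0$.
\end{proof}

The next lemma says that the space charge cannot screen the anode in an
arbitrarily thin layer. On a fixed small scale, the potential is dominated by a
multiple of $H$ whose field is barely larger than the field on the anode.

\begin{lem}\label{effective}
Given $\Lambda\ge1$ and $\theta>0$, there exists $s_0>0$ with the following
property. Let $\Phi$ be a steady state with $\lambda\le\Lambda$. Let
$x_0\in\cA$ and $e_0\ge0$, and suppose that
\[
E(x)\le e_0+\Lambda|x-x_0|\quad\text{for all }x\in\cA .
\]
Then
\[
\Phi\le\frac{e_0+\theta}{|\nabla H(x_0)|}\,H\quad\text{in }D_{s_0}(x_0).
\]
\end{lem}

\begin{proof}
We write $D_s=D_s(x_0)$ and define the \emph{effective voltage} at scale $s$ by
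\[
a(s)=\sup_{D_s}\frac\Phi H .
\]
It is nondecreasing in $s$. By Lemma \ref{order} it takes its values in
$[0,\Lambda]$. By Lemma \ref{universal} there is $L=C\Lambda$ such that
$|\nabla(aH-\Phi)|\le L$ for all $a\in[0,\Lambda]$. Let $\tau\in(0,1)$ be a
number to be chosen later, and let $\eta$ and $s_1$ be given by Lemma
\ref{flat}. We may assume that $s_1\le\tau$.

{\it First we select a scale.} Fix an integer $N\ge\Lambda/\eta$. At least one
of the numbers $s=4^{-i}s_1$, $0\le i<N$, satisfies $a(s)-a(s/4)\le\eta$. For
this $s$ we put $a=a(s)$ and $w=aH-\Phi$. Then $w\ge0$ and $-\Delta w=\rho$ in
$D_s$, and the infimum of $w/H$ over $D_{s/4}$ is $a(s)-a(s/4)$. So Lemma
\ref{flat} gives
\begin{equation}\label{wsmall}
0\le w\le\tau s\quad\text{in }D_s .
\end{equation}

{\it Next we estimate $\nabla w$.} Let $\chi_s(x)=\chi((x-x_0)/s)$, where
$\chi\in C_c^\infty(B_1(0))$ is fixed, $0\le\chi\le1$, and $\chi=1$ on
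$B_{1/2}(0)$. By the divergence theorem and Lemma \ref{universal},
$\int\chi_s\rho\,dx\le C_\Lambda s^{d-1}$. Since $w$ vanishes on $\cA$,
\eqref{wsmall} yields
\begin{equation}\label{gradw}
\int_{D_{s/2}}|\nabla w|^2dx
\le\int\chi_sw\rho\,dx-\int w\nabla\chi_s\cdot\nabla w\,dx
\le C_\Lambda\tau s^d .
\end{equation}

{\it Now we use the transport equation.} The Maxwell stress
\[
T[\Psi]=\nabla\Psi\otimes\nabla\Psi-\tfrac12|\nabla\Psi|^2\,{\rm Id}
\]
has divergence $\Delta\Psi\,\nabla\Psi$. If $\Psi=0$ on $\cA$, then
$T[\Psi]\nu=\frac12(\partial_\nu\Psi)^2\nu$ there. Let $\phi=H\chi_{s/2}$. It
vanishes on $\partial\Omega$ and satisfies $|D^2\phi|\le C/s$. For both
$\Psi=\Phi$ and $\Psi=aH$ we have
\[
0=\int\Delta\Psi\,\nabla\Psi\cdot\nabla\phi\,dx
=-\int T[\Psi]:D^2\phi\,dx
-\frac12\int_\cA(\partial_\nu\Psi)^2|\nabla H|\chi_{s/2}\,dS .
\]
We subtract the two identities. Since $|T[\Phi]-T[aH]|\le C_\Lambda|\nabla w|$,
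it follows from \eqref{gradw} that
\[
\int_\cA\big(a^2|\nabla H|^2-E^2\big)|\nabla H|\chi_{s/2}\,dS
\le\frac{C_\Lambda}s\int_{D_{s/2}}|\nabla w|\,dx
\le C_\Lambda\tau^{1/2}s^{d-1}.
\]
On the other hand, $\int_\cA|\nabla H|\chi_{s/2}\,dS\ge cs^{d-1}$ by
\eqref{Hopf}. So there is a point $x\in\cA\cap B_{s/2}(x_0)$ with
$a^2|\nabla H(x)|^2\le E(x)^2+C_\Lambda\tau^{1/2}$. Because
$0\le E(x)\le e_0+\Lambda s$ and $s\le\tau$, we conclude that
\[
a|\nabla H(x_0)|\le e_0+C_\Lambda\tau^{1/4}.
\]
The constant does not depend on $\tau$. We choose $\tau$ so that
$C_\Lambda\tau^{1/4}\le\theta$ and set $s_0=4^{-N}s_1$. Then $a(s_0)\le a$,
which is the assertion.
\end{proof}

\subsection{Equation for the field strength}

Let $\kappa$ be the value on $\cA$ of $\Delta\dist(\cdot,\cA)$, the distance
being taken inside $\Omega$. Up to normalization it is the mean curvature.

\begin{lem}\label{bochner}
Let $\Phi$ be an $n$-state and $z=\frac12|\nabla\Phi|^2$. Then for all
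$p<\infty$, $z$ is of class $W^{2,p}$ in the part of $\Omega$ at any positive
distance from $\cC$, and
\begin{equation}\label{zeq}
\Delta z=|D^2\Phi|^2-\rho^2\ \text{ in }\Omega,\qquad
\partial_\nu z=j-\kappa E^2\ \text{ on }\cA .
\end{equation}
\end{lem}

\begin{proof}
Suppose for the moment that $\Phi$ is any smooth function that vanishes on
$\cA$. The field $X=\nabla z-\Delta\Phi\,\nabla\Phi$ has divergence
$f=|D^2\Phi|^2-(\Delta\Phi)^2$. On $\cA$ we have
$X\cdot\nu=E(\partial_\nu^2\Phi-\Delta\Phi)=-\kappa E^2$. Hence, for smooth
$\phi$ that vanish near $\cC$,
\[
\int X\cdot\nabla\phi\,dx=-\int f\phi\,dx+\int_\cA\kappa E^2\phi\,dS .
\]
No third derivatives occur here. So the identity extends to our $n$-state by
approximation in $W^{2,p}$. Adding \eqref{weak}, we obtain
\[
\int\nabla z\cdot\nabla\phi\,dx
=-\int f\phi\,dx-\int_\cA(j-\kappa E^2)\phi\,dS .
\]
This is the weak form of \eqref{zeq}.

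For all $p\in(1,\infty)$ we have $z\in W^{1,p}(\Omega)$, $f\in L^p(\Omega)$ and
$E\in W^{1-1/p,p}(\cA)\cap L^\infty(\cA)$. By \eqref{nstate}, $j$ is a smooth
function of $x$ and $E$. Therefore $j-\kappa E^2\in W^{1-1/p,p}(\cA)$. We
multiply $z$ by a cutoff that equals $1$ near $\cA$ and $0$ near $\cC$. The
$L^p$ theory of the Neumann problem then gives the stated regularity.
\end{proof}

In particular $z$ is $C^1$ up to $\cA$, and the boundary condition in
\eqref{zeq} holds at every point, with $j$ given by \eqref{nstate}. Thus
\eqref{zeq} is a penalized thin obstacle problem for $z$, with obstacle
$\frac12E_0^2$. As usual for such problems, we examine a point where the penalty
is largest. The obstruction is the term $-\rho^2$, which is quadratic in the
quantity to be estimated. Lemma \ref{effective} allows us to absorb it.

\subsection{Proof of the bound}

\begin{proof}[Proof of Lemma \ref{apriori}]
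Let $x_0\in\cA$ be a point where $E/E_0$ attains its maximum $m$. If $m\le1$,
then $M=0$. So we assume that $m>1$. By Lemma \ref{order} we have
$m\le\Lambda/\lambda^*$. Since $\beta$ is nondecreasing, \eqref{nstate} gives
\begin{equation}\label{x0}
j(x_0)=ME(x_0),\qquad E(x_0)\ge2\theta,\qquad\text{where }
\theta:=\tfrac12\min_\cA E_0 .
\end{equation}

We have $0\le E\le mE_0$ on $\cA$, and $E(x_0)=mE_0(x_0)$. Hence
$E(x)\le E(x_0)+C_\Lambda|x-x_0|$ on $\cA$. We apply Lemma \ref{effective} with
$e_0=E(x_0)$, after enlarging $\Lambda$ there if necessary. It gives a radius
$s_0$, depending only on $\Lambda$, $E_0$ and the geometry, such that
\[
w:=\frac{E(x_0)+\theta}{|\nabla H(x_0)|}\,H-\Phi\ge0\quad\text{in }D_{s_0}(x_0).
\]
Note that $-\Delta w=\rho$, that $w=0$ on $\cA$, and that
$\partial_\nu w(x_0)=\theta$.

Let $h\ge0$ be the harmonic function in $\Omega$ that equals $\frac12m^2E_0^2$
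on $\cA$ and $0$ on $\cC$. Then $\|h\|_{C^1}\le C_\Lambda$. We consider
\[
Y=\tfrac12|\nabla\Phi|^2-Mw-h\qquad\text{in }D_{s_0}(x_0).
\]
By Lemma \ref{bochner} and the inequality $0\le\rho\le M$,
\[
\Delta Y=|D^2\Phi|^2+\rho(M-\rho)\ge0 .
\]
Furthermore, $Y\le0$ on $\cA\cap B_{s_0}(x_0)$ and $Y(x_0)=0$. Since $w$ and $h$
are nonnegative, Lemma \ref{universal} gives $Y\le C_1$ in $D_{s_0}(x_0)$, where
$C_1=C\Lambda^2$. The point is that $C_1$ does not depend on $M$.

We choose $r\le s_0/4$, depending only on $s_0$ and $\Omega$, such that the ball
$B_r(y_0)$ with center $y_0=x_0-r\nu(x_0)$ does not meet $\Omega$. Let $g$ be
the radial harmonic function that equals $0$ on $\partial B_r(y_0)$ and $1$ on
$\partial B_{2r}(y_0)$. The set $\Omega\cap B_{2r}(y_0)$ is contained in
$D_{s_0}(x_0)$, and $Y\le C_1g$ on its boundary. By the maximum principle,
$Y\le C_1g$ throughout this set. Both sides vanish at $x_0$. Consequently
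\[
\partial_\nu Y(x_0)\le C_1\partial_\nu g(x_0)\le C_\Lambda .
\]
On the other hand, \eqref{zeq} and \eqref{x0} give
\[
\partial_\nu Y(x_0)=M\big(E(x_0)-\theta\big)-\kappa(x_0)E(x_0)^2
-\partial_\nu h(x_0)\ge M\theta-C_\Lambda .
\]
Hence $M\le C_\Lambda$. This completes the proof of the lemma, and with it the
proof of Theorem \ref{thm2}.
\end{proof}

\section{Space-charge-limited flow}\label{S6}

\begin{proof}[Proof of Theorem \ref{thm3}]
The function $U_k=\Phi_k/\lambda_k$ is a steady state with voltage $1$ and
current $I_k/\lambda_k^2$. Since
$S(\lambda)/\lambda\to\int_\cA|\nabla H|\,dS>0$ as $\lambda\to\infty$, Theorem
\ref{thm1} shows that $c\le I_k/\lambda_k^2\le C$ for large $k$. By Lemmas
\ref{universal} and \ref{Lp},
\[
|\nabla U_k|+H\Delta U_k\le C,\qquad
\sup_k\|U_k\|_{W^{2,p}}<\infty\quad\text{for }1<p<2 .
\]
In particular, $U_k$ is bounded in $C^{1,1/2}$ on every compact subset of
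$\Omega\cup\cC$.

It remains to control the gradients near the anode. Let $\theta>0$ be small. For
large $k$ we have $\partial_\nu U_k\le E_0/\lambda_k\le\theta$ on $\cA$. We
apply Lemma \ref{effective} with $\Lambda=1$ and $e_0=\theta$ at every point of
$\cA$. It gives $s_0>0$, independent of $k$, such that
\[
0\le U_k\le C\theta H\quad\text{where }\dist(x,\cA)<s_0 .
\]
Now \eqref{local} with $r=\theta^{1/2}H(x)$ yields
\[
|\nabla U_k(x)|\le C\theta^{1/2}\quad\text{where }\dist(x,\cA)<s_0/2 .
\]
Since $\theta$ is arbitrary, a subsequence of $U_k$ converges in
$C^1(\overline\Omega)$, and its limit $U$ satisfies $\nabla U=0$ on $\cA$. Along
this subsequence, $\Delta U_k$ converges weakly to $\Delta U$ in $L^p$ for
$1<p<2$. So we can pass to the limit in \eqref{model}, apart from
\eqref{kaptzov}, and in the bound for $H\Delta U_k$. Finally, \eqref{power}
gives
\[
\frac{I_k}{\lambda_k^2}=\int\Delta U_k|\nabla U_k|^2dx
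\ \longrightarrow\ \int\Delta U|\nabla U|^2dx=K,
\]
and $c\le K\le C$.
\end{proof}

\end{document}
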